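# Smooth projective two-orbit varieties of Picard number one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pasquier classified the smooth projective varieties of Picard number one whose connected automorphism group has two orbits, assuming that it still has two orbits on the blow-up of the closed orbit. We prove that this assumption always holds. This completes the classification, with no reductivity or sphericity hypothesis.

## 1. Introduction

We work over $\mathbb C$. By *Pasquier's varieties* we mean the following.

* The horospherical varieties of types $(B_m,\omega_{m-1},\omega_m)$ with $m\ge3$, $(B_3,\omega_1,\omega_3)$, $(C_m,\omega_{i+1},\omega_i)$ with $1\le i<m$, $(F_4,\omega_2,\omega_3)$ and $(G_2,\omega_2,\omega_1)$. The variety of type $(G,\omega,\omega')$ is the closure of $G\cdot[v_\omega+v_{\omega'}]$ in $\mathbb P(V(\omega)\oplus V(\omega'))$.
* The $F_4$-variety $\mathbf X_1$ and the $G_2\times \mathrm{PSL}_2$-variety $\mathbf X_2$ of [Pa].

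They are smooth, projective and spherical, have Picard number one, and have exactly two orbits under $\mathrm{Aut}^0$.

**Theorem** (Pasquier [Pa, Theorems 0.1 and 0.2]). *Let $X$ be a non-homogeneous smooth projective variety of Picard number one. Then $X$ is one of Pasquier's varieties if either*

1. *$X$ is horospherical, or*
2. *$\mathrm{Aut}^0(X)$ has two orbits on $X$ and also has two orbits on the blow-up of $X$ along the closed orbit.*

The blow-up hypothesis reduces the problem to Akhiezer's classification [A2] of two-orbit varieties whose closed orbit is a divisor. It is retained in later work; see for instance "Pasquier's condition" in [Ka]. In arbitrary codimension, Cupit-Foutou [CF] classified the normal complete two-orbit varieties of *reductive* groups and showed that they are spherical. To my knowledge, no classification was available for non-reductive groups without the blow-up hypothesis, although all but two of Pasquier's varieties have a non-reductive automorphism group.

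We remove the hypothesis.

**Theorem A.** *Let $X$ be a non-homogeneous smooth projective variety of Picard number one. The following are equivalent.*

1. *Some algebraic group, not necessarily connected or reductive, acts on $X$ with two orbits.*
2. *$\mathrm{Aut}^0(X)$ has two orbits on $X$.*
3. *$X$ is one of Pasquier's varieties.*

In particular, every such $X$ is spherical, and Kanemitsu's theorem [Ka] decides whether its tangent bundle is stable.

For a subgroup of $\mathrm{Aut}^0(X)$ the blow-up hypothesis can fail. The next theorem says where.

**Theorem B.** *Let a connected linear algebraic group $G$ act with two orbits on a smooth projective variety $X$ of Picard number one, and let $Z$ be the closed orbit. If $G$ has more than two orbits on $\mathrm{Bl}_ZX$, then $X$ is a projective space, a quadric, a Lagrangian Grassmannian, a spinor variety, or the adjoint variety of $G_2$. Each of these five kinds occurs.*

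The first step of the proof works for every Picard number. Put $\mathcal P_X(\tau)=\sum b_{2i}(X)\tau^i$.

**Theorem C.** *Let a connected linear algebraic group act with two orbits on a smooth projective variety $X$, with closed orbit $Z$ of codimension $c$. If it has more than two orbits on $\mathrm{Bl}_ZX$, then either $\mathcal P_X=(1+\tau^c)\mathcal P_Z$, or $c$ is even and $\mathcal P_X=(1-\tau^{c/2}+\tau^c)\mathcal P_Z$.*

The link at infinity of the open orbit is a sphere bundle in two ways, a situation familiar from the double mapping cylinders of Grove and Halperin [GH]. When the blow-up hypothesis fails, comparing the two bundles nearly determines the Weyl group degrees of the generic stabilizer. We then pass to fixed loci of subtori, a technique used for reductive groups in [CF], and study the orbits of the unipotent radical. We do not use the tables of [CF]. Pasquier's theorem is used only to deduce Theorem A from Theorem B.

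## 2. Conventions

Let $G$ be a connected linear algebraic group. After a finite cover, $G=L\ltimes U$, where $U$ is the unipotent radical and $L$ is reductive with simply connected derived group $L_{ss}$. Fix a maximal torus and a Borel subgroup $T\subset B\subset L$, and a maximal compact subgroup $K\subset L$ with $K\cap T$ maximal compact in $T$. Let $W$ be the Weyl group, and fix a $W$-invariant norm on weights. We use Bourbaki's numbering and write $\mathfrak X(\cdot)$ for character groups.

A *pair* $(G,X)$ consists of a smooth connected projective $G$-variety $X$ with an open orbit $O$, such that $Z=X\setminus O$ is a non-empty finite union of closed orbits. The radical of $G$ acts trivially on $Z$. Since $X$ is unirational, it is simply connected and $\operatorname{Pic}X=H^2(X,\mathbb Z)$.

We use three standard facts.

**(F1)** For a $T$-linearized line bundle $h$ and $x\in X^T$, the *weight* $\lambda_x$ is the weight of $T$ on $h_x^{-1}$. If a $T$-stable rational curve $C$ joins $x$ to $x'$, and its normalization has tangent weight $\delta$ at $x$, then $\lambda_{x'}=\lambda_x+(h\cdot C)\delta$. If $h$ is ample, a subtorus on which all weights $\lambda_x$ vanish acts trivially. A torus acting non-trivially on $X$ has disconnected fixed locus.

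**(F2)** Let $S\subset T$ be a subtorus, with centralizer $G^S=L^S\ltimes U^S$. The components of the $S$-fixed locus of a $G$-orbit are $G^S$-orbits. The $T$-fixed points of a $G$-orbit are conjugate under $N_G(T)$. Hence their weights, for $G$-linearized $h$, form one $W$-orbit.

**(F3)** If $F\subset O$ is closed, irreducible and affine of dimension $k\geq1$, then $\partial F=\overline F\setminus F\subset Z$ has pure dimension $k-1$. If $F\cong\mathbb A^k$, then $\partial F$ is connected.

Call a pair *exceptional* if, for some $z\in Z$, the normal space $N_z$ of $Z$ has dimension at least two and $K_z$ is not transitive on its unit sphere.

A connected compact linear group acting on $\mathbb C^c$, $c\ge2$, is transitive on the sphere if and only if it is transitive on $\mathbb P^{c-1}$. Indeed, otherwise an orbit would be a section of the Hopf bundle. Also, $K$ is transitive on every complete $G$-orbit. So a two-orbit pair is exceptional exactly when $G$ has more than two orbits on $\mathrm{Bl}_ZX$.

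## 3. The link at infinity

Choose $x\in O$ such that $K_x$ is maximal compact in $H=G_x$. By Mostow's theorem ([Mo]; see also [KSS, Theorem 8.1]), there is a $K$-equivariant diffeomorphism
$$O\cong K\times_{K_x}V,$$
where $V$ is a real representation of $K_x$. Put $m=\dim_{\mathbb R}V\ge 1$.

For a connected linear algebraic group $J$, let $d(J)$ be the multiset of degrees of the basic Weyl group invariants of a Levi subgroup. The entry $1$ has multiplicity $\operatorname{rank}\mathfrak X(J)$. The rational homotopy of the classifying space of $J$ has one generator in degree $2d$ for each $d\in d(J)$.

**Proposition 3.1.** *Let $(G,X)$ be exceptional. Then $Z$ is a single orbit $L/P$, of codimension $c\ge2$, and $H$ is connected. One of the following holds:*

* ***even type:*** *$m=2c$ and $d(P)=d(H)$;*
* ***odd type:*** *$c$ is even, $m=c+1$ and $d(P)=d(H)\sqcup\{c/2\}$.*

*In integral cohomology, $H^j(X)\to H^j(O)$ is an isomorphism for $j\le 2c-2$, and $H^j(X)\to H^j(Z)$ is an isomorphism for $j\le m-2$.*

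*Proof.* The group $K$ has no orbit of real codimension one in $X$. Otherwise such orbits would be dense, and $K_z$ would be transitive on the sphere $S(N_z)$. Hence $m\ge2$, and $K_x$ is not transitive on $S(V)$.

Let $\Sigma$ be the unit normal bundle of $Z$, and put $\Sigma_V=K\times_{K_x}S(V)$. The punctured tubes around $Z$ form a cofinal system of invariant neighbourhoods of infinity in $O$. So do the sets $K\times_{K_x}\{|v|>r\}$. Within each system the inclusions are equivariant homotopy equivalences. Interleaving the two systems shows that the inclusions between them are too. Thus $\Sigma\simeq\Sigma_V$ equivariantly.

Since $\Sigma_V$ is connected, so is $Z$. Since $c\geq 2$, the orbit $O$ is simply connected, so $H$ is connected. Excision gives $H^*(X\setminus Kx)\cong H^*(Z)$. The last assertion of the proposition follows because $Z$ and $Kx$ have real codimensions $2c$ and $m$.

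The Borel construction $\Sigma_{hK}$ lies in two fibrations
$$S^{2c-1}\to\Sigma_{hK}\to \mathrm BK_z,\qquad S^{m-1}\to\Sigma_{hK}\to \mathrm BK_x .$$
Their connecting homomorphisms are induced by the orbit maps $K_z\to S(N_z)$ and $K_x\to S(V)$. These maps are not surjective, so they are null-homotopic. Therefore, after tensoring with $\mathbb Q$,
$$\pi_*(S^{2c-1})\oplus\pi_*(\mathrm BK_z)\cong\pi_*(S^{m-1})\oplus\pi_*(\mathrm BK_x).$$
An odd sphere has rational homotopy only in its own dimension, while $S^{2a}$ has it in degrees $2a$ and $4a-1$. Comparing odd degrees, and then even degrees, gives the two alternatives. ∎

The type is even exactly when $H$ has the same rank as $G$, that is, when $O^T\ne\emptyset$. We take $P\supset B$, and write $z_0$ for the $B$-fixed point of $Z$.

**Proof of Theorem C.** The rational cohomologies $H_K^*(Z)=H^*(\mathrm BK_z)$ and $H^*_K(O)=H^*(\mathrm BK_x)$ vanish in odd degrees. So the equivariant Gysin sequence breaks into short exact sequences. Smooth projective varieties are equivariantly formal, and hence
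$$\frac{\mathcal P_X}{\mathcal P_Z}=\tau^c+\frac{\prod_{d\in d(P)}(1-\tau^d)}{\prod_{d\in d(H)}(1-\tau^d)} .$$
Now apply Proposition 3.1. ∎

**Lemma 3.2.** *If $(G,X)$ is exceptional, then $(L_{ss}\ltimes U,X)$ is an exceptional pair with the same orbits. If $O$ contains no complete $L$-orbit, the connected centre of $L$ acts trivially.*

*Proof.* Suppose that the connected centre acts non-trivially. It fixes the connected set $Z$, so by (F1) some component of its fixed locus lies in $O$. This component contains a complete $L$-orbit $Y$. Then $O=UY$, and $L_{ss}$ is transitive on both $Y$ and $Z$. The smaller group is still not transitive on the normal sphere. ∎

So we may assume that $L$ is semisimple and simply connected. Every line bundle then has a unique $G$-linearization.

**Lemma 3.3.** *Let $(G,X)$ be exceptional, with $L$ semisimple.*

1. *Restriction gives $\operatorname{Pic}X\cong\mathfrak X(H)$. In even type it also gives $\operatorname{Pic}X\cong\mathfrak X(P)$.*
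2. *Suppose that the type is even and $L$ is of type $B_2$ or $G_2$. Suppose that the Levi subgroups of $P$ and $H$ have semisimple rank one, with roots of different lengths. Then $c=2$.*

*Proof.* Part 1 follows from Proposition 3.1 and $\operatorname{Pic}X\cong\operatorname{Pic}O$.

In part 2, $Z$ and $K/K_x\simeq O$ are the two different flag varieties of $L$ of Picard number one. On one of them, the square of a generator of $H^2$ generates $H^4$. On the other, it is twice or three times a generator. But if $c\geq3$, both cohomology rings agree with that of $X$ through degree $4$. ∎

When $T\subset H$, the group $\mathfrak X(H)$ consists of the weights orthogonal to the roots of the Levi subgroup of $H$ containing $T$.

## 4. Reduction to rank two

Let $\Pi\subset\mathfrak X(T)_{\mathbb Q}$ be a subspace containing a weight of $N=N_{z_0}$. Let $S$ be the subtorus annihilated by $\Pi$. The *slice* defined by $\Pi$ is the component $X'$ of $X^S$ through $z_0$. By (F2), $(G^S,X')$ is a pair. Its normal space at $z_0$ is $N^S$.

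**Lemma 4.1.** *Let $(G,X)$ be exceptional, and let $\nu$ be a weight of $N$. There is a weight $\nu'$ of $N$ such that the slice defined by $\mathbb Q\nu+\mathbb Q\nu'$ is exceptional.*

*Proof.* Take an orthonormal basis $v_1,\dots,v_c$ of $N$ consisting of vectors of weights $\nu=\nu_1,\dots,\nu_c$. Suppose that for each $j\ge 2$ the slice defined by $\mathbb Q\nu_1+\mathbb Q\nu_j$ is not exceptional. Then the tangent space of $K_{z_0}v_1$ at $v_1$ contains $i\mathbb Rv_1$ and every $\mathbb Cv_j$ with $j\geq2$. So this compact orbit is open in the sphere, and hence equals it. This is a contradiction. ∎

By Lemma 3.2, we regard an exceptional slice as a pair for $G'=L'\ltimes U'$, where $L'=(L^S)_{ss}$ and $U'=U^S$. Primes denote the data of this pair. The group $L'$ is simply connected, and its roots are the roots of $L$ lying in $\Pi$.

**In Sections 5–7, $(G,X)$ is exceptional, $L$ is semisimple and simply connected, and $\operatorname{Pic}X=\mathbb Zh$ with $h$ ample.** We write $\lambda=\lambda_{z_0}$.

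## 5. Odd type

**Proposition 5.1.** *If the type is odd, then $X$ is the adjoint variety of $G_2$.*

*Proof.* **Step 1: normal curves.** Here $X^T=Z^T$. Let $z\in Z^T$, and let $\nu$ be a weight of $N_z$; it is non-zero. Consider the component through $z$ of the fixed locus of $(\ker\nu)^0$.

The weights of its $T$-fixed points lie on a line and have the same norm. So they take at most two values, and the only fixed points are the source and the sink. The component has Euler characteristic two, and is therefore $\mathbb P^1$. We call it a *normal curve*. In particular, the weights of $N_z$ have multiplicity one and are pairwise non-proportional.

The torus $(\ker\nu)^0$ is a maximal torus in the stabilizer of a general point of this curve. By conjugacy of maximal tori, first in $H$ and then in the centralizer of $(\ker\nu)^0$, all normal curves are conjugate under $N_G(T)$. Hence they are conjugate under $W$. So they have the same degree $k$, and their tangent weights have the same norm. From $|\lambda+k\nu|=|\lambda|$ we get
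$$(\lambda,\nu)=-k|\nu|^2/2$$
for every weight $\nu$ of $N$. Thus a plane contains at most two weights of $N$.

**Step 2: an exceptional slice.** Choose one by Lemma 4.1. By Step 1, $c'=2$ and $\Pi$ is a plane. By Lemma 3.2, the connected centre of $L^S$ acts trivially on $X'$. So $L'$ has rank two, the slice has odd type, and Step 1 applies to it.

The group $H'$ has rank one and has a non-trivial character, by Lemma 3.3. Hence $d(H')=\{1\}$ and $d(P')=\{1,1\}$. So $H'$ is solvable and $P'=B'$.

Choose $x\in O'$ such that $H'\subset B'U'$, with maximal torus $T_H\subset T'$. The fibre $\Xi=B'U'x$ of $O'\to L'/B'$ is an affine surface. It fibres over $T'/T_H\cong\mathbb G_m$, and the fibres are affine lines, namely the orbits of the unipotent radical of $B'U'$. Thus
$$\Xi=T'\times^{T_H}\mathbb C_\delta$$
for a character $\delta$ of $T_H$. By Step 1, $\delta\ne0$.

Let $\alpha_1,\alpha_2$ be the simple roots of $L'$, with reflections $s_1,s_2$. By (F3), $\partial\Xi$ is a union of Schubert curves. The moment polygon of the toric surface $\overline\Xi$ has at least three vertices, and they can only come from $z_0,s_1z_0,s_2z_0$. So $\partial\Xi$ consists of both Schubert curves, and the normal curve $\Gamma=\overline{T'x}$ joins $s_1z_0$ to $s_2z_0$.

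Each simple root subgroup acts non-trivially on $\partial\Xi$, hence on $\Xi$. Its vector field is constant along each affine line and is a non-zero $T'$-eigenvector, so it vanishes nowhere on $\Xi$. Consequently
$$\alpha_1|_{T_H}=\alpha_2|_{T_H}=\delta,\qquad \Xi=B'x. \tag{1}$$

**Step 3: the root system.** By (1), the tangent weight of $\Gamma$ at $s_1z_0$ is $t(\alpha_1-\alpha_2)$ for some rational $t\neq0$. Put $u=-\langle\alpha_2,\alpha_1^\vee\rangle$ and $v=-\langle\alpha_1,\alpha_2^\vee\rangle$. All normal curves of $X'$ are Weyl translates of $\Gamma$. So the weights of $N'$ are
$$\nu_1=-t\big((1+u)\alpha_1+\alpha_2\big),\qquad \nu_2=-t\big(\alpha_1+(1+v)\alpha_2\big).$$
They are distinct, so $u,v>0$.

Near $Z'$, the generic stabilizer in $K'$ is $\ker\nu_1\cap\ker\nu_2$. On $O'=K'\times_{K'\cap T'}\Xi$ it is $\ker\delta$, which is central by (1). Hence $\alpha_1,\alpha_2\in\mathbb Z\nu_1+\mathbb Z\nu_2$. Taking determinants, and using that $t(\alpha_1-\alpha_2)$ is a weight, we obtain
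$$\frac1{t^2(uv+u+v)}\in\mathbb Z,\qquad t(2+u)\in\mathbb Z,\qquad t(2+v)\in\mathbb Z.$$
In types $B_2$ and $G_2$, the last two conditions force $t\in\mathbb Z$, which contradicts the first. So $L'=\mathrm{SL}_3$ and $t=\pm1/3$.

Thus $(\alpha_1-\alpha_2)/3$ is a character of $T$. Extend $\alpha_1,\alpha_2$ to a base of the root system of $L$. The coroot of a further node adjacent to one of them would pair non-integrally with this character. Hence $L'$ is a simple factor of $L$, and $b_2(Z)\ge2$.

The entry $1$ occurs $b_2(Z)$ times in $d(P)$ and once in $d(H)$. Proposition 3.1 now gives $b_2(Z)=c=2$. Therefore $Z=Z'$ and $X=X'$.

**Step 4: identification.** By (1), $\mathrm{SL}_3$ is transitive on $O$. The stabilizer is connected, since $O$ is simply connected. Its Lie algebra is
$$\ker(\alpha_1-\alpha_2)\oplus\mathbb C(e_{\alpha_1}+be_{\alpha_2})\oplus\mathbb Ce_{\alpha_1+\alpha_2},\qquad b\neq0.$$
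This is unique up to conjugacy, so $O$ is uniquely determined. Since $c\ge2$,
$$X=\operatorname{Proj}\bigoplus_{j\geq 0} H^0(O,h^j) \tag{2}$$
is uniquely determined as well.

It remains to see that the five-dimensional adjoint variety of $G_2$, with the long root subgroup $\mathrm{SL}_3$, is such a pair (compare [BK]). Its six $T$-fixed points lie in one closed orbit $\mathrm{SL}_3/B$, of codimension two. There is no invariant divisor, because the $G_2$-modules $V(j\omega_2)$, $j\geq1$, have no non-zero $\mathrm{SL}_3$-fixed vector: indeed $\mathbb C[G_2/\mathrm{SL}_3]=\bigoplus_j V(j\omega_1)$. So there are exactly two orbits. The pair is exceptional because $K_{z_0}$ is a torus, and it has odd type. ∎

## 6. Even type: existence of a complete Levi orbit

**Proposition 6.1.** *If the type is even, then $O$ contains a complete $L$-orbit.*

*Proof.* Suppose not. By Lemma 3.3, $\lambda$ is a fundamental weight. Take $x\in O^T$, and put $H=G_x$ and $\mu=\lambda_x$.

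The group $L_x$ contains $T$ and is not parabolic. So there is a root $\alpha$ such that neither $\alpha$ nor $-\alpha$ is a root of $L_x$. The orbit map of the corresponding $\mathrm{SL}_2$ gives a generically finite equivariant rational map
$$f:\mathbb P^1\times\mathbb P^1\dashrightarrow X,\qquad f(0,\infty)=x,$$
where $0$ is the point fixed by the root subgroup of $\alpha$. Its indeterminacy locus is finite and invariant, hence empty. Write $f^*h=\mathcal O(p,q)$, with $p,q\ge1$, and put $z=f(0,0)$. Then
$$\langle\lambda_z,\alpha^\vee\rangle=p+q,\qquad \mu=\lambda_z-q\alpha,\qquad |\lambda_z|^2-|\mu|^2=pq|\alpha|^2>0. \tag{3}$$

By (F2), $z\in Z$. After a Weyl translation we may assume $z=z_0$. By (3), $\lambda$ and $\mu$ belong to the same simple factor of $L$. The other factors act trivially by (F1), so we may assume that $L$ is simple.

The image of $f$ is fixed by $(\ker\alpha)^0$ and meets $O$. So $N$ has a weight $\nu\in\mathbb Q\alpha$. It is non-zero: otherwise a component of $X^T$ would join $z_0$ to $O$, contradicting $|\mu|<|\lambda|$.

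Apply Lemma 4.1 to $\nu$. The resulting exceptional slice $X'$ contains the image of $f$, so it has even type and $P'\ne L'$. The group $L'$ has rank at most two. Formula (3) holds for every ample line bundle on $X'$. There are two cases.

**Case 1: $P'\neq B'$.** Then $L'$ has rank two and $d(P')=d(H')=\{1,2\}$. By Lemma 3.3, the ample generator of $\operatorname{Pic}X'$ has a fundamental weight $\lambda'$ at $z_0$. Its weight $\mu'$ at $x$ is primitive and orthogonal to a root, so it is conjugate to a fundamental weight.

By (3), these two fundamental weights are distinct and congruent modulo the root lattice. This forces $L'=G_2$, with $\lambda'$ a long root and $\mu'$ a short root. Lemma 3.3(2) gives $c'=2$.

Now $\alpha$ is proportional to $\lambda'-\mu'$, so it is not proportional to $\lambda'$. Hence the weight $\nu$ is non-trivial on the $\mathrm{SL}_2$ in the Levi subgroup of $P'$. So $N'$ is the standard representation of this $\mathrm{SL}_2$, and $\mathrm{SU}_2$ is transitive on its sphere. This contradicts exceptionality.

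**Case 2: $P'=B'$.** Then $H'$ is solvable, since $d(H')=d(P')$. By Lemma 3.3, taking the weight at $z_0$ and taking the weight at $x$ are both isomorphisms $\operatorname{Pic}X'\to\mathfrak X(T')$.

Using the first isomorphism, regard the degrees on the two rulings of $f$ as elements $\mathbf p,\mathbf q$ of the coroot lattice. Then $\mathbf p+\mathbf q=\alpha^\vee$, and $\chi\mapsto\chi-\langle\chi,\mathbf q\rangle\alpha$ is a lattice automorphism. Its determinant is $1-\langle\alpha,\mathbf q\rangle$. Therefore
$$\langle\alpha,\mathbf q\rangle\in\{0,2\}. \tag{4}$$

Every $B'U'$-orbit in $O'$ has dimension at least $\dim X'-\dim L'/B'=c'\ge2$. So the only irreducible $B'U'$-stable curves in $X'$ are the Schubert curves of $Z'$. Borel's fixed point theorem, applied to the Chow variety, shows that $\mathbf p$ and $\mathbf q$ are non-empty sums of simple coroots.

Thus $\alpha$ is not simple, which excludes types $A_1$ and $A_1\times A_1$. In type $A_2$ we would have $\langle\alpha,\mathbf q\rangle=1$, contrary to (4). Type $G_2$ is impossible, because then $L=L'$, whereas $P$ is maximal. So $L'$ has type $B_2$.

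Let $\gamma_l,\gamma_s$ be its long and short simple roots, normalized to have squared norms $2$ and $1$. If $\alpha$ is short, then $\alpha^\vee=2\gamma_l^\vee+\gamma_s^\vee$, and (4) gives $\{\mathbf p,\mathbf q\}=\{2\gamma_l^\vee,\gamma_s^\vee\}$. So $pq|\alpha|^2$ is an even integer, whether $\alpha$ is short or long.

Since $\lambda$ is regular for $L'$, we have $\langle\lambda,2\gamma_l^\vee+\gamma_s^\vee\rangle\ge3$. In types $B_n$ and $C_n$, a fundamental weight pairs with every coroot to at most $2$. Hence $L=F_4$, and $\lambda$ is $\omega_2$ or $\omega_3$.

Then $d(H)=d(P)=\{1,2,2,3\}$, so the Levi subgroup of $H$ has root system $A_1\times A_2$. The generator $\mu$ of $\mathfrak X(H)$ is conjugate to a fundamental weight. It is not conjugate to $\omega_1$ or $\omega_4$, since neither $C_3$ nor $B_3$ contains $A_1\times A_2$. As $|\omega_2|^2=6$ and $|\omega_3|^2=3$, formula (3) gives $pq|\alpha|^2=3$. This number is odd, a contradiction. ∎

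## 7. Even type: classification

**Proposition 7.1.** *If the type is even, then $X$ is a projective space, a quadric, a Lagrangian Grassmannian or a spinor variety.*

We may assume that $U$ acts faithfully. By Proposition 6.1, there is a complete orbit $Y=Ly=L/Q$ in $O$, with $Q\supset B$. Put $H=G_y$ and $F=Uy$.

The fibre of $O\to G/UH$ through $y$ is the affine space $F$. It contains the complete connected fibre of $Y\to G/UH$, which is therefore a point. Hence
$$H=Q\ltimes U_y,\qquad O=L\times^QF,\qquad V\cong T_yF.$$
By Proposition 3.1 and Lemma 3.3, $\dim F=c$ and $d(P)=d(Q)$, and both $P$ and $Q$ are maximal. Let $\alpha_P,\alpha_Q$ be the corresponding simple roots. The weights of $h$ at $z_0$ and $y$ are the fundamental weights $\omega_P$ and $\omega_Q$.

Let $L_Q\supset T$ be the Levi subgroup of $Q$, with Weyl group $W_Q$. As an $L_Q$-variety, $F=U/U_y$ is isomorphic to the module $T_yF$.

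### 7.1. A flag of unipotent orbits

Choose a *chief series* of $U$: a series of normal subgroups of $G$ whose successive quotients are simple $L$-modules centralized by $U$. Refine it to a series $(U_j)$ of normal subgroups of $BU$ with one-dimensional quotients. The distinct orbits $U_jy$ form a $B$-stable flag of affine spaces
$$\{y\}=F_0\subset F_1\subset\dots\subset F_c=F.$$
Let $\delta_i$ be the weight of $T_yF_i/T_yF_{i-1}$. These weights have two elementary properties.

**(a)** If $\beta$ is a simple root of $L_Q$ and $\langle\delta_i,\beta^\vee\rangle<0$, then $\delta_i+\beta=\delta_j$ for some $j<i$. Indeed, $e_\beta$ is injective on that weight space of $T_yF$.

**(b)** The chief series divides $\{1,\dots,c\}$ into *chief intervals*. The weights in one interval are those of a $B$-module quotient of a simple $L$-module. Such a module is generated under $B$ by its lowest weight vector. So the last weight of the interval is that lowest weight, and is antidominant. Every other $\delta_i$ in the interval equals $\delta_j+\beta$, for a simple root $\beta$ and a later index $j$ in the same interval.

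The *length* of a point $z\in Z^T$ is $\dim Bz$.

**Lemma 7.2.** *We have $\partial F_i=\overline{Bz_i}$ for a point $z_i\in Z^T$ of length $i-1$. The set $E=\{z_1,\dots,z_c\}$ is $W_Q$-stable. Writing $\lambda_i=\lambda_{z_i}$, the weight $\delta_i$ is a positive rational multiple of $\lambda_i-\omega_Q$.*

*Proof.* Write $F_i=U_jy$ and $F_{i-1}=U_{j-1}y$. The quotient map $t_i:F_i\to U_j/U_{j-1}\cong\mathbb A^1$ is a $T$-eigenfunction of weight $-\delta_i$. Its fibres are $U$-translates of $F_{i-1}$. Since $U$ fixes $Z$ pointwise, they all have boundary $\partial F_{i-1}$.

By (F3), each component of $\partial F_i$ is a Schubert variety $\overline{Bz}$ with $z$ of length $i-1$. For dimension reasons, $z\notin\partial F_{i-1}$.

On a $T$-stable affine neighbourhood of $z$, choose $i-1$ eigenfunctions that vanish at $z$ and give local coordinates on $Bz$. Let $C$ be the closure of a component through $z$ of their zero locus in $\overline{F_i}$. It is $T$-stable, has positive dimension, and $z$ is isolated in $C\cap Z$. By (F3), $C$ is a curve.

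The function $t_i$ is non-constant on $C$, because $z\notin\partial F_{i-1}$. So the torus $S_i=(\ker\delta_i)^0$ fixes $C$ pointwise. Hence $z\in\partial(F^{S_i})$.

Now let $S\subset T$ be any subtorus of codimension at most one, and put $J=\{j:\delta_j|_S=1\}$. Then $F^S\cong\mathbb A^{|J|}$. The components of $Z^S$ are points or projective lines. By (F3), $|J|\le2$ and $\partial(F^S)$ has exactly $|J|$ points fixed by $T$.

For each $j\in J$, every component of $\partial F_j$ supplies such a fixed point, of length $j-1$. It follows that $\partial F_j$ is irreducible, and that the fixed points of $\partial(F^S)$ are exactly the $z_j$ with $j\in J$. So $E$ is the union of the sets $\partial(F^S)^T$ over all such $S$. This union is $W_Q$-stable.

Finally, $F_i$ contains a $T$-stable affine line through $y$ of weight $\delta_i$, namely the orbit of a one-dimensional subgroup of $U$. If it ends at $z_i$, the last assertion follows from (F1). Otherwise $F^{S_i}$ is a plane with weights $\delta_j,\delta_i$, where $j<i$, and the line ends at $z_j$. The corresponding line in $F_j$ also ends at $z_j$. Then $\delta_i$ and $\delta_j$ are positive multiples of each other, and they are non-zero because $\dim F^T\le1$. So the $T$-stable curve $C$ in this plane passes through $y$, and we apply (F1) to $C$. ∎

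Call a flag variety of dimension $k$ *thin* if its Poincaré polynomial is $1+\tau+\dots+\tau^k$. It is standard that the thin flag varieties of positive dimension have the following marked diagrams:

* $A_k$ with an end node marked, of dimension $k$;
* $B_j$ or $C_j$, $j\ge2$, with the first node marked, of dimension $2j-1$;
* $G_2$ with either node marked.

The lengths in a $W_Q$-orbit on $Z^T$ are, up to a shift, the dimensions of the Schubert cells of the corresponding $L_Q$-orbit. The lengths in $E$ are distinct. So $E$ is a union of consecutive $W_Q$-orbits $E_1,\dots,E_s$, and **each corresponding $L_Q$-orbit is thin.**

We have $s\ge2$. Otherwise $L_Qz_0$ has dimension $c-1$. The $B$-stable line $T_yF_1$ has weight a positive multiple of $\omega_P-\omega_Q$, so its $L_Q$-orbit in $\mathbb P(T_yF)$ also has dimension $c-1$. Then $K_y$ is transitive on $\mathbb P(V)$, hence on $S(V)$. This was excluded in the proof of Proposition 3.1.

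In particular, $Q$ is not transitive on $Z$, so $\alpha_P$ and $\alpha_Q$ lie in the same simple factor. By (F1) and (F2) the other factors act trivially. We therefore assume that $L$ is simple, with Dynkin diagram $\Delta$.

### 7.2. The possible diagrams

**Suppose first that $P\neq Q$.** Let $\Gamma_P$ be the component of $\Delta\setminus\{\alpha_Q\}$ containing $\alpha_P$, marked at $\alpha_P$. Define $\Gamma_Q$ symmetrically. Then $\Delta=\Gamma_P\cup\Gamma_Q$ as sets of nodes.

These marked diagrams describe $Q/(P\cap Q)$ and $P/(P\cap Q)$. Since $d(P)=d(Q)$, the two varieties have the same Poincaré polynomial. So both are thin, of dimension $k=|E_1|-1\geq 1$.

Let $w_Q$ be the longest element of $W_Q$, and put $\gamma=-w_Q\alpha_P$. We claim that $\gamma$ is adjacent to $\alpha_Q$.

The weight $\lambda_{k+1}=w_Q\omega_P$ pairs to $-1$ with $\gamma^\vee$, and non-negatively with $\alpha_Q^\vee$. The weight $\lambda_{k+2}$ is $L_Q$-dominant but not dominant. So the simple reflection $\sigma=s_{\alpha_Q}$ shortens $z_{k+2}$ and does not shorten $z_{k+1}$. By Lemma 7.2, $z_{k+1}<z_{k+2}$ in the Bruhat order. The lifting property gives $z_{k+1}\le\sigma z_{k+2}$, and comparing lengths gives
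$$\lambda_{k+2}=\sigma\lambda_{k+1}.$$
Thus $\sigma$ changes the pairing with $\gamma^\vee$, which proves the claim.

Suppose that $\Gamma_P$ has type $B_j$ or $C_j$, with $j\ge2$. Then $\gamma=\alpha_P$, and $\Gamma_Q$ is simply laced, hence of type $A_{2j-1}$. So $\Delta$ is $B_{3j-1}$ or $C_{3j-1}$, with $\alpha_Q=\alpha_{2j-1}$ and $\alpha_P=\alpha_{2j}$. Then
$$\lambda_{k+2}=\varepsilon_1+\dots+\varepsilon_{2j-2}-\varepsilon_{2j-1}+\varepsilon_{2j}.$$
This weight is non-trivial on both simple factors of $L_Q$, so its orbit is not thin, a contradiction.

So $\Gamma_P$ has type $A_k$, with ends $\alpha_P$ and $\gamma$. Then $\Gamma_Q$ has at least $k$ nodes. Being thin of dimension $k$, it is of type $A_k$. If $k\ge2$, it follows that $\Delta=A_{k+1}$. If $k=1$, then $\Delta$ has rank two and $c\ge3$, so Lemma 3.3(2) excludes $B_2$ and $G_2$.

Hence, if $P\ne Q$, then $\Delta=A_n$ with $n\ge2$, and $Y$ and $Z$ are dual projective spaces.

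**Suppose now that $P=Q$.** Then $\delta_1=0$ and $\lambda_2=\omega_P-\alpha_P$. The $L_Q$-orbit of $z_2$ is described by marking the neighbours of $\alpha_P$. Since it is thin, $(\Delta,\omega_P)$ is, up to symmetry, one of
$$(A_n,\omega_1),\quad (C_n,\omega_1)_{n\ge2},\quad (B_n,\omega_1)_{n\ge3},\quad (G_2,\omega_1),\quad (G_2,\omega_2),\quad (B_n,\omega_n)_{n\ge3},\quad (C_n,\omega_n)_{n\ge2}.$$

### 7.3. Projective spaces and quadrics

Consider the case $P\ne Q$ and the first two cases of the last list. In each, $Y$ is a projective space and we may take $\omega_Q=\varepsilon_1$. Write $-K_X=\iota h$. Comparing weights at $y$ gives
$$\iota\,\varepsilon_1=(\dim Y+1)\varepsilon_1-\sum_i\delta_i .$$
By Lemma 7.2, the non-zero weights $-\delta_i$ are positive integer multiples of the following primitive weights.

| Case | $c$ | Primitive weights | Their sum |
|---|---|---|---|
| $A_n$, $P\ne Q$ | $n+1$ | $\varepsilon_1+\varepsilon_j$ for $j\ge2$, and $\varepsilon_1$ | $n\varepsilon_1$ |
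| $A_n$, $P=Q$, $n\ge2$ | $n+1$ | $\varepsilon_1-\varepsilon_j$ for $j\ge2$ | $(n+1)\varepsilon_1$ |
| $A_1$ | $2$ | $\varepsilon_1$ | $\varepsilon_1$ |
| $C_n$ | $2n-1$ or $2n$ | $\varepsilon_1\pm\varepsilon_j$ for $j\ge2$, and $\varepsilon_1$ if $c=2n$ | $(c-1)\varepsilon_1$ |

All these weights have positive inner product with $\varepsilon_1$. Hence $\iota\ge\dim Y+c=\dim X$. By the Kobayashi–Ochiai theorem [KO], $X$ is a projective space or a quadric.

### 7.4. Three impossible cases

**$(B_n,\omega_1)$, $n\ge3$.** Here $c\geq 2n-1$. The weights $\delta_2,\dots,\delta_n$ are positive multiples of $\varepsilon_2-\varepsilon_1,\dots,\varepsilon_n-\varepsilon_1$. Next, $\delta_{n+1}=-k(\varepsilon_1+\varepsilon_n)$ for an integer $k\ge1$. This contradicts (a) for $\beta=\varepsilon_n$.

**$(G_2,\omega_2)$.** Here $c\geq3$, and $\delta_2$ is a multiple of $\alpha_2$. Next, $\delta_3=-k(3\alpha_1+\alpha_2)$ for an integer $k\ge1$. This contradicts (a) for $\beta=\alpha_1$.

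**$(G_2,\omega_1)$.** Again $c\geq3$. The weights $-\delta_2,-\delta_3,\dots$ are positive multiples of an initial segment of
$$\alpha_1,\quad \alpha_1+\alpha_2,\quad 3\alpha_1+\alpha_2,\quad 3\alpha_1+2\alpha_2,\quad 2\alpha_1+\alpha_2.$$
By (a), $\delta_3=-\alpha_1-\alpha_2$, which is not antidominant. By (b), we must have $c=6$ and $\delta_6=\delta_3-\alpha_1=-\omega_1$, with $3,\dots,6$ in one chief interval. Then $\delta_4$ is a weight of the seven-dimensional module. This is false, because $\delta_4$ is a non-zero multiple of a long root.

### 7.5. Spinor varieties and Lagrangian Grassmannians

It remains to treat $(B_n,\omega_n)$ with $n\geq 3$ and $(C_n,\omega_n)$ with $n\geq2$. By Lemma 7.2 and (a),
$$(\delta_1,\delta_2,\dots,\delta_{n+1})=(0,-\varepsilon_n,\dots,-\varepsilon_1).$$

The $W_Q$-orbits on $Z^T$ correspond to the Grassmannians $\mathrm{Gr}(j,n)$, $0\le j\le n$, and the $j$-th orbit starts in length $j(j+1)/2$. If $E_3$ exists, it has $j\geq2$ and $j(j+1)/2=n+1$. Thinness gives $j\ge n-1$. This forces $j=n=2$ and $c=4$.

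In that case, the subgroup $\mathrm{SL}_2\subset L_Q$ fixes a plane in $F$, with weights $\delta_1,\delta_4$. By (F3), it fixes a curve in $Z=\mathrm{LG}(2,4)$ pointwise. But it has only two fixed points on $Z$. Hence $s=2$ and $c=n+1$.

Let $M$ be the simple $L_Q$-module with weights $-\varepsilon_1,\dots,-\varepsilon_n$. We claim that there is an $L_Q$-isomorphism $F\cong\mathbb C\times M$ in which each $g\in R_u(Q)$ acts by
$$(t,v)\mapsto(t+f_g(v),v),\qquad f_g\in\mathbb C[M]. \tag{5}$$

By (b), either there is a single chief interval, or the chief intervals are $\{1\}$ and $\{2,\dots,n+1\}$.

In the first case, $F$ is a linear $Q$-module which is an extension of $M$ by the trivial module. This gives (5).

In the second case, let $A$ be the first non-trivial term of the chief series. It moves $y$, because it is normal and acts faithfully. So $Ay=F_1$, and $A$ has lowest weight $0$. Thus $A\cong\mathbb G_a$ is central in $G$ and acts freely on $O$.

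Let $A_1\subset A_2$ be the consecutive terms of the chief series with $A_1y=F_1$ and $A_2y=F$. The map $F\to A_2/A_1(A_2)_y=M$ is $Q$-equivariant, and its fibres are the $A$-orbits. The group $R_u(Q)$ acts trivially on the simple module $M$ and commutes with $A$. Exponentiating an $L_Q$-stable lift of $M$ to $\operatorname{Lie}A_2$ gives an $L_Q$-equivariant section. This proves (5).

Put $\mathfrak n=\operatorname{Lie}R_u(Q)$. The action (5) is determined by an $L_Q$-linear map
$$\mathfrak n/[\mathfrak n,\mathfrak n]\to\mathbb C[M].$$
The source is $M^*$ in type $B_n$ and $S^2M^*$ in type $C_n$. It occurs exactly once in $\mathbb C[M]$. The map is non-zero: otherwise $t$ would extend to a non-constant regular function on $O=L\times^QF$, which is impossible since $c\ge2$.

After rescaling $t$, the $Q$-variety $F$ is therefore uniquely determined. So is $O$, and by (2) so is $X$. It suffices to exhibit one example of each type.

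In type $C_n$, take $\mathrm{LG}(n+1,2n+2)$, with $G$ the stabilizer in $\mathrm{Sp}_{2n+2}$ of a non-zero vector $e$. In type $B_n$, take the spinor variety of $\mathrm{Spin}_{2n+4}$, with
$$G=\mathrm{Spin}_{2n+1}\ltimes\mathbb C^{2n+2}\subset \mathrm{Spin}_{2n+2}\ltimes\mathbb C^{2n+2},$$
where the larger group is the stabilizer of an isotropic vector $e$.

In both cases there are two orbits, and $Z$ consists of the subspaces containing $e$. Complete $e$ to an $L$-fixed hyperbolic pair $e,e'$. The subspaces containing $e'$ form a complete $L$-orbit $Y\subset O$, and $P=Q$ corresponds to $\omega_n$. The $B$-stable curve $\overline{F_1}$ joins $y$ to $z_0$, so it has weight zero. Hence $K_y$ fixes a non-zero vector of $V$, and the pair is exceptional. This proves Proposition 7.1. ∎

## 8. Proofs of Theorems A and B

**Proof of Theorem B.** The pair is exceptional. By Lemma 3.2 we may assume that $L$ is semisimple. Propositions 3.1, 5.1 and 7.1 then give the list.

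The last three kinds of example appeared in Sections 5 and 7.5. For the first two, take $\mathrm{SL}_{n+1}\ltimes\mathrm{End}(\mathbb C^{n+1})$ acting on $\mathbb P(\mathbb C^{n+1}\oplus\mathbb C^{n+1})$, and the stabilizer of a maximal linear subspace in a quadric of dimension $2n+1$, with $n\geq1$. Both actions have two orbits, and in both $N_z$ is a reducible $K_z$-module. ∎

**Proof of Theorem A.** The implication (3)⇒(2) is in [Pa], and (2)⇒(1) is trivial. Assume (1), and let $G$ be the identity component of the given group. It has an open orbit $O$, whose complement $Z$ is a non-empty finite union of closed orbits.

The Albanese map of $X$ is equivariant. If it were non-constant, it would be finite, since $X$ has Picard number one. All $G$-orbits would then have the same dimension, which is false. So $\operatorname{Pic}^0X=0$, and $\mathrm{Aut}^0(X)$ is linear. We replace $G$ by its image in $\mathrm{Aut}^0(X)$.

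Suppose that $Z$ is disconnected. Then $O$ has two ends. By Akhiezer's theorem [A1], its stabilizer is the kernel of a non-trivial character of a parabolic subgroup. So $X$ is horospherical, and the first part of Pasquier's theorem applies.

Otherwise $G$ has exactly two orbits. Since $X$ is not homogeneous, $\mathrm{Aut}^0(X)$ has the same two orbits. All the varieties listed in Theorem B are homogeneous, so $\mathrm{Aut}^0(X)$ has two orbits on $\mathrm{Bl}_ZX$. The second part of Pasquier's theorem applies. ∎

## References

[A1] D. N. Akhiezer, *Dense orbits with two ends*, Math. USSR Izv. 11 (1977), 293–307.

[A2] D. N. Akhiezer, *Equivariant completions of homogeneous algebraic varieties by homogeneous divisors*, Ann. Global Anal. Geom. 1 (1983), 49–78.

[BK] R. Brylinski and B. Kostant, *Nilpotent orbits, normality, and Hamiltonian group actions*, J. Amer. Math. Soc. 7 (1994), 269–298.

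[CF] S. Cupit-Foutou, *Classification of two-orbit varieties*, Comment. Math. Helv. 78 (2003), 245–265.

[GH] K. Grove and S. Halperin, *Dupin hypersurfaces, group actions and the double mapping cylinder*, J. Differential Geom. 26 (1987), 429–459.

[Ka] A. Kanemitsu, *Fano manifolds and stability of tangent bundles*, J. Reine Angew. Math. 774 (2021), 163–183; arXiv:1912.12617.

[KO] S. Kobayashi and T. Ochiai, *Characterizations of complex projective spaces and hyperquadrics*, J. Math. Kyoto Univ. 13 (1973), 31–47.

[KSS] B. Krötz, E. Sayag and H. Schlichtkrull, *Geometric counting on wavefront real spherical spaces*, arXiv:1703.10947.

[Mo] G. D. Mostow, *On covariant fiberings of Klein spaces*, Amer. J. Math. 77 (1955), 247–278; part II, ibid. 84 (1962), 466–474.

[Pa] B. Pasquier, *On some smooth projective two-orbit varieties with Picard number 1*, Math. Ann. 344 (2009), 963–987; arXiv:0801.3534.
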